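# Exact collective spin dynamics of trapped fermions at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transversely polarized Fermi gas in a weak magnetic field gradient can demagnetize or rephase as one collective spin. The spin models used to describe this freeze the atomic motion and require very weak or very strong interactions. We solve the weak-gradient problem in a one-dimensional harmonic trap at arbitrary coupling and temperature, keeping all mode-changing collisions. A constant gradient produces one-axis twisting at a rate exactly proportional to the coupling and to the mean distance between two atoms. A linear gradient produces precession at a rate independent of the coupling. Both statements are proved in norm for almost every coupling, with error bounds polynomial in the atom number. We also obtain the demagnetization time in closed form, and a static spin segregation that the frozen-mode model misses.

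---

Contact interactions are local, yet they can lock the spins of a trapped gas together. Experiments in spin-dependent potentials have observed spin segregation [1], self-rephasing [2] and interaction-dependent demagnetization [3]. These effects involve spin and motion at once, which makes controlled theory difficult.

Koller, Wall, Mundinger and Rey [4] described them with a generalized spin model, in which colliding atoms keep or exchange their trap modes. For weak gradients they argued that a Dicke gap [5] reduces the dynamics to collective Ising evolution or collective precession. Their approximation requires interactions weak compared with the trap frequency. It has been benchmarked numerically in that regime [4,6], and related models describe later experiments [7,8]. Near infinite coupling a different reduction, to a spin chain, applies [9,10]. Intermediate couplings have been studied numerically for a few atoms [11]. Twisting has also been derived for lattice fermions in the weak-coupling and Mott limits [12,13].

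In this work we remove both the frozen-mode approximation and the restriction on the coupling from the weak-gradient theory of Ref. [4]. We construct the first-order response of any polarized state to a constant gradient in closed form, which fixes the twisting rate for all couplings. We then control the dynamics without assuming a Dicke gap.

*Setup–* We use the model of Ref. [4], with $\hbar=m_a=\omega=1$, $N\ge2$, and coupling $u\equiv u_{\uparrow\downarrow}$ of either sign:

$$H_u=H_0+uU,\qquad H_0=\tfrac12\sum_i(p_i^2+x_i^2),\qquad U=\sum_{i<j}\delta(x_{ij}),$$

where $x_{ij}=x_i-x_j$. A constant gradient displaces the two traps by $\pm x_0$. A linear gradient changes their curvatures. The corresponding Hamiltonians are

$$
\begin{aligned}
H^{c}&=H_u-x_0D+\tfrac12Nx_0^2, & D&=\sum_ix_i\sigma_i^Z,\\
H^{l}&=H_u+\beta D_2, & D_2&=\sum_ix_i^2\sigma_i^Z,
\end{aligned}\tag{1}
$$

with $\beta=\omega_B^2/2\le1/4$. The total spin is $\vec S=\frac12\sum_i\vec\sigma_i$.

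The *Dicke space* $\mathcal D_E$ is spanned by the products $F(x_1,\dots,x_N)|s\rangle$. Here $F$ is an antisymmetric eigenfunction of $H_0$ with energy $E\ge N^2/2$, and $|s\rangle$ has spin $N/2$. These states vanish when two atoms meet, so they have energy $E$ for every $u$. Let $P$ project onto $\mathcal D_E$. After a $\pi/2$ pulse, a polarized thermal gas is a mixture of states $F|X\rangle$, with all spins along $X$.

We call $u$ *resonant* if $H_u$ has an eigenvector of energy $E$ outside $\mathcal D_E$.

*The dressed Dicke states–* Perturbation theory in $x_0$ requires solving $(H_u-E)\xi=D\Phi$ for $\Phi\in\mathcal D_E$. Although the excited states of $H_u$ are not known, this equation has the exact solution

$$\xi=\Xi\Phi,\qquad \Xi=-\sum_i\sigma_i^Z\Big(\partial_i+\frac u2q_i\Big),\qquad q_i=\sum_{j\ne i}\operatorname{sgn}x_{ij}.\tag{2}$$

The derivative shifts each atom toward its new trap center. The second term restores the contact condition, which that shift violates.

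Equation (2) is suggested by the Yangian symmetry of the untrapped gas [14]. On $\mathcal D_E$, $i\Xi$ coincides with the nonlocal charge $\sum_ip_i\sigma_i^Z-\frac u2\sum_{i<j}\operatorname{sgn}(x_{ij})(\vec\sigma_i\times\vec\sigma_j)^Z$. Bilocal operators of this kind also generate weak perturbations of integrable chains [15]. We verify Eq. (2) directly in the Supplement.

Since $\Xi$ is linear in $u$, so is the second-order energy shift:

$$\frac N2-PD\,\Xi=uK,\qquad K=\hat\ell\Big(\frac{N^2}4-(S^Z)^2\Big),\qquad \hat\ell=P|x_1-x_2|P.\tag{3}$$

The operator $\hat\ell$ acts only on $F$ and does not depend on $u$.

Equation (3) alone does not determine the dynamics, because levels of lower spin sweep through $E$ as $u$ varies. The following theorem controls their effect. For normalized $\Psi\in\mathcal D_E$ and $s_0>0$, define

$$
\begin{aligned}
\varepsilon_c(u)&=\sup_{|ux_0^2t|\le s_0}\big\|e^{-iH^ct}\Psi-e^{-i(E+ux_0^2K)t}\Psi\big\|,\\
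\varepsilon_l(u)&=\sup_{|\beta t|\le s_0}\big\|e^{-iH^lt}\Psi-e^{-i(E+2\beta ES^Z/N)t}\Psi\big\|.
\end{aligned}
$$

**Theorem.**

(a) Every bounded interval contains only finitely many resonant $u$. At every nonresonant $u\neq0$, $\varepsilon_c=O(x_0)$ and $\varepsilon_l=O(\beta)$.

(b) There are absolute constants $C$ and $k$ such that, for all $N$, $E$ and $\Lambda\ge1$,

$$\Big(\int_{1/\Lambda\le|u|\le\Lambda}\varepsilon_c(u)^2\,du\Big)^{1/2}\le C(E+\Lambda)^k(1+s_0)\,|x_0|^{1/3}.\tag{4}$$

The same bound holds for $\varepsilon_l$, with $\beta$ in place of $x_0$.

For the Fermi sea, $E=N^2/2$. Part (b) then shows that a gradient polynomially small in $N$ suffices for all but a small fraction of couplings, however closely the many-body levels are spaced.

*Spin observables–* For a constant gradient, the theorem gives one-axis twisting [16]. Restoring units, with $a_H$ the oscillator length, the rate is

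$$\boxed{\;\hat\chi=u_{\uparrow\downarrow}\Big(\frac{x_0}{a_H}\Big)^2\frac{\hat\ell}{a_H}\;}\tag{5}$$

As $x_0\to0$ at fixed $ux_0^2t$,

$$\langle S^X\rangle\to\frac N2\big\langle\cos^{N-1}(\hat\chi t)\big\rangle.\tag{6}$$

The average is over the initial motional state. Summing over $E$ with dominated convergence, Eq. (6) holds at any temperature for all $u$ outside a countable set.

At zero temperature, $\hat\ell$ is a number $\ell_N$. With $c_j(a)=a(a+1)\cdots(a+j-1)/j!$ and $c_0=1$,

$$\ell_N=\frac{\sqrt{2/\pi}}{N(N-1)}\sum_{j=0}^{N-1}\Big[c_j(-\tfrac12)\,c_{N-1-j}(\tfrac52)^2-c_j(\tfrac32)\,c_{N-1-j}(\tfrac12)^2\Big].\tag{7}$$

This gives $\ell_2=2\sqrt{2/\pi}$, $\ell_3=\frac94\sqrt{2/\pi}$ and $\ell_{10}\approx2.81$. At large $N$, $\ell_N\simeq256\sqrt{2N}/(45\pi^2)$. The demagnetization time, defined by expanding Eq. (6) as $\frac N2[1-(t/\tau_M)^2+\dots]$, is

$$\tau_M=\frac{\sqrt{2/(N-1)}}{|u|x_0^2\,\ell_N}\simeq\frac{45\pi^2}{256\,N|u|x_0^2}.\tag{8}$$

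Reference [4] estimated the scaling $\tau_M\sim(Nux_0^2)^{-1}$ at weak coupling. Equation (8) supplies the constant and the finite-$N$ form, and it holds at strong coupling too. The collective Ising coupling $u\bar\Delta$ of Ref. [4] agrees with Eq. (5) at order $x_0^2$. That coefficient, derived at first order in $u$, therefore has no higher-order corrections in $u$.

Mode changes do affect other observables. Let $F$ be a Slater determinant with density $\rho$, pair density $\rho_2$ normalized to $N(N-1)$, and $\ell=\langle|x_{12}|\rangle$. For nonresonant $u$, the time average of the linear response of the spin density is

$$\overline{n^\uparrow(x)-n^\downarrow(x)}=-x_0\Big[\rho'(x)+u\int\operatorname{sgn}(x-y)\,\rho_2(x,y)\,dy\Big].\tag{9}$$

Its first moment, which holds for every $u$, is

$$\overline{\langle D\rangle}=Nx_0\big[1-\tfrac12(N-1)u\ell\big].\tag{10}$$

In the frozen-mode model each spin state oscillates about its own trap center. Barring accidental degeneracies between mode sectors, that model gives only $Nx_0$. The exact separation instead reverses sign at $u=2/[(N-1)\ell]$, which is of order $N^{-3/2}$ for the Fermi sea. For $N=10$ and $u=0.35$, values used in Ref. [4], the bracket in Eq. (10) is $-3.4$ rather than $1$.

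For a linear gradient, the theorem gives self-rephasing. The Bloch vector keeps its length and precesses at frequency $2\beta E/N$. This is the frequency found at weak coupling in Ref. [4], now established for almost every $u$.

*Correlations–* The theorem controls the whole state, so it also determines correlations. At zero temperature in a constant gradient, the connected correlator of the local raising operator, smeared over any fixed resolution, converges to

$$G^{++}(x,x')=\tfrac14\big[\rho_2(x,x')\cos^{N-2}(2\chi t)-\rho(x)\rho(x')\cos^{2N-2}(\chi t)\big].$$

At $|\chi|t=\pi/2$ the microscopic state approaches the cat state of one-axis twisting with fidelity tending to one. Stronger interactions shorten this time in proportion to $1/|u|$.

*Outlook–* We have shown that collective twisting and self-rephasing persist at arbitrary coupling, and have computed their rates exactly. The results are limited to one dimension and weak gradients, whereas the model of Ref. [4] also treats strong gradients at weak coupling. We have not optimized $k$, so Eq. (4) does not certify particular experimental parameters. For the state $F|X\rangle$, the weight admixed at first order is exactly

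$$x_0^2\|\xi\|^2=x_0^2\Big[E+\frac{u^2N(N^2-1)}{12}\Big].\tag{11}$$

It would be useful to know whether Eq. (6) holds whenever this weight per atom is small. The dynamics exactly at a nonzero resonant coupling also remains open.

---

# Supplemental material

Here we derive Eqs. (2) and (3), bound the Dicke gap with mode changes included, prove the theorem, and evaluate the observables.

All Hamiltonians are defined as quadratic forms on $\mathcal Q=\operatorname{dom}H_0^{1/2}$. Let $T$ restrict a wave function to the contact planes $x_i=x_j$, so that $U=T^\dagger T$. For $|u|\le\Lambda$, we write $a\lesssim b$ if $a\le C(E+\Lambda)^kb$ with absolute constants $C,k$. Note that $N^2\le2E$.

## I. The dressed Dicke states

**Lemma 1.** For $\Phi\in\mathcal D_E$, the vector $\xi=\Xi\Phi$ lies in the domain of $H_u$ and satisfies $(H_u-E)\xi=D\Phi$. Moreover, Eq. (3) holds.

*Proof.* Write

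$$\xi=-\sum_i\sigma_i^Z\partial_i\Phi-\frac u2\sum_{i<j}(\sigma_i^Z-\sigma_j^Z)\operatorname{sgn}(x_{ij})\,\Phi.$$

The function $\Phi$ is a polynomial times a Gaussian and vanishes on every contact plane. Hence $\xi$ is continuous, antisymmetric and in $\mathcal Q$. As distributions,

$$(H_0-E)\,\partial_i\Phi=-x_i\Phi,$$

$$
\begin{aligned}
(H_0-E)\operatorname{sgn}(x_{ij})\Phi&=-2\delta'(x_{ij})\Phi-2\delta(x_{ij})(\partial_i-\partial_j)\Phi\\
&=-\delta(x_{ij})(\partial_i-\partial_j)\Phi.
\end{aligned}
$$

The last step uses $\Phi=0$ at $x_{ij}=0$. Therefore

$$(H_0-E)\xi=D\Phi+\frac u2\sum_{i<j}\delta(x_{ij})(\sigma_i^Z-\sigma_j^Z)(\partial_i-\partial_j)\Phi.\tag{S1}$$

On the plane $x_i=x_j$, both $\Phi$ and its tangential derivatives vanish. There $\xi=-\frac12(\sigma_i^Z-\sigma_j^Z)(\partial_i-\partial_j)\Phi$, so $uU\xi$ cancels the sum in Eq. (S1). Thus $(H_u-E)\xi=D\Phi$ in the form sense. Since $D\Phi$ is square integrable, $\xi$ is in the operator domain.

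Next, between states of spin $N/2$, the product $\sigma_i^Z\sigma_j^Z$ with $i\ne j$ acts as

$$c=\frac{4(S^Z)^2-N}{N(N-1)}.$$

Using $\sum_iq_i=0$, we obtain

$$PD\,\Xi=-P\Big[(1-c)\sum_ix_i\Big(\partial_i+\frac u2q_i\Big)+c\sum_jx_j\sum_i\partial_i\Big]P.$$

In ladder operators, both $\sum_ix_i\partial_i$ and $\sum_jx_j\sum_i\partial_i$ equal $-N/2$ plus terms that change the energy by $\pm2$. Also $\sum_ix_iq_i=\sum_{i<j}|x_{ij}|$, which projects to $N(N-1)\hat\ell/2$. Hence

$$PD\,\Xi=\frac N2-\frac u4(1-c)N(N-1)\hat\ell=\frac N2-uK.\qquad\square$$

## II. Behavior of the Dicke gap

Let $P_0$ project onto the entire shell $\ker(H_0-E)$. The operator $L=P_0UP_0$ contains every energy-conserving collision, including those that change modes. It annihilates $\mathcal D_E$.

**Lemma 2.** $L\ge\gamma\,(P_0-P)$, where $\gamma=N/(4\sqrt{\pi E})$.

*Proof.* Let $n_{ij}$ count the quanta of the oscillator with coordinate $x_{ij}/\sqrt2$. The operator $\delta(x_{ij})$ acts only on this oscillator. Within a shell, only its diagonal part $v(n_{ij})$ survives, where $v(n)=\phi_n(0)^2/\sqrt2$ and $\phi_n$ are the oscillator eigenfunctions. This vanishes for odd $n$. For even $n$,

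$$v(n)=\frac{1}{\sqrt{2\pi}}\,2^{-n}\binom n{n/2}\ge\frac1{\sqrt{2\pi(2n+1)}}.$$

On the shell, $2n_{ij}+1\le2E$. By antisymmetry, $n_{ij}$ is even exactly when spins $i$ and $j$ form a singlet. The singlet projectors sum to $\frac12[\frac N2(\frac N2+1)-\vec S^2]$, which is at least $N/2$ whenever $S<N/2$. Thus $L\ge\frac N2(4\pi E)^{-1/2}(P_0-P)$. $\square$

## III. Averaging over the interaction strength

The inequality $|f(0)|^2\le\epsilon\|f'\|^2+\|f\|^2/(4\epsilon)$, applied to each relative coordinate, gives $U\le\epsilon NH_0+N^2/(8\epsilon)$. Consequently

$$\|TH_0^{-1/2}\|\lesssim1,\qquad A\equiv H_u+\tfrac14\Lambda^2N^3\ge\tfrac12H_0.\tag{S2}$$

Because $\epsilon$ is arbitrary, $H_u$ is a self-adjoint analytic family of type (B) with compact resolvent. Such a family has a complete orthonormal set of eigenvectors $\psi_n(u)$, with eigenvalues $E_n(u)$, both analytic for all real $u$ [17]. The eigenvalue equations imply

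$$[E_m(u')-E_n(u)]\,\langle\psi_n(u),\psi_m(u')\rangle=(u'-u)\,\langle T\psi_n(u),T\psi_m(u')\rangle.\tag{S3}$$

If $E_n(u)=E_m(u)$, dividing by $u'-u$ and letting $u'\to u$ gives

$$\langle T\psi_n,T\psi_m\rangle=\frac{dE_n}{du}\,\delta_{nm}.\tag{S4}$$

By analyticity, each branch is either strictly increasing or constant with $T\psi_n=0$.

For $0<\eta\le1$, let $\Pi$ be the spectral projector of $H_u$ onto $[E-\eta,E+\eta]$. The next lemma is a version of the spectral averaging estimate from localization theory [18].

**Lemma 3.** For any $u$-independent square-integrable $w$ on the contact planes,

$$\int\|\Pi T^\dagger w\|^2\,du\le2\eta\|w\|^2.$$

*Proof.* The integrand is the sum of $|\langle T\psi_n,w\rangle|^2$ over branches with $|E_n-E|\le\eta$. Constant branches contribute nothing. On each other branch, change variables to $\lambda=E_n(u)$. By Eq. (S4), the integral becomes

$$\int_{E-\eta}^{E+\eta}d\lambda\sum_{(n,u):\,E_n(u)=\lambda}\frac{|\langle T\psi_n(u),w\rangle|^2}{\|T\psi_n(u)\|^2}.$$

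At fixed $\lambda$ the vectors $T\psi_n(u)$ are mutually orthogonal, by Eq. (S3) for different $u$ and Eq. (S4) for equal $u$. Bessel's inequality bounds the sum by $\|w\|^2$. $\square$

**Lemma 4.** For any $u$-independent vector $v\perp\mathcal D_E$,

$$\Big(\int_{-\Lambda}^\Lambda\|\Pi v\|^2du\Big)^{1/2}\lesssim\sqrt\eta\,\|v\|.$$

*Proof.* By Lemma 2, $w=TL^{-1}P_0v$ is well defined. It satisfies $\|w\|^2\le\|v\|^2/\gamma$ and $P_0T^\dagger w=P_0v$. Hence $v-T^\dagger w$ has no component in the shell, and we may set

$$\zeta=(H_0-E)^{-1}(v-T^\dagger w).$$

The spectrum of $H_0-E$ consists of integers, so $\|H_0(H_0-E)^{-1}\|\le E+1$ off the shell. With Eq. (S2), this gives $\zeta\in\mathcal Q$ and $\|\zeta\|+\|T\zeta\|\lesssim\|v\|$. Neither $w$ nor $\zeta$ depends on $u$, and for every $u$,

$$v=(H_u-E)\zeta+T^\dagger w-uT^\dagger T\zeta.$$

Apply $\Pi$. The first term has norm at most $\eta\|\zeta\|$. Lemma 3, applied to $w$ and to $T\zeta$, bounds the other two. $\square$

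## IV. Proof of the theorem

*Resonant couplings.* An eigenvector on a constant branch at energy $E$ has $T\psi=0$. It is then an eigenvector of $H_0$ with $L\psi=0$, so it lies in $\mathcal D_E$ by Lemma 2. A resonance therefore requires a strictly increasing branch to pass through $E$, which each branch does at most once. A branch that does so in $[-\Lambda,\Lambda]$ has $E_n(-\Lambda)\le E$, and only finitely many branches satisfy this.

*Operator bounds.* Let $r^2=\sum_ix_i^2$ and $f=\min(r,a)$ for $a>0$. By Eq. (S2), $A\ge f^2/4$. For $\psi$ in the domain of $H_u$,

$$\operatorname{Re}\langle f^2\psi,A\psi\rangle=\langle f\psi,Af\psi\rangle-\tfrac12\big\||\nabla f|\psi\big\|^2\ge\tfrac14\|f^2\psi\|^2-\tfrac12\|\psi\|^2.$$

Letting $a\to\infty$ gives $\|r^2\psi\|\le4\|A\psi\|+2\|\psi\|$. Since $|D|$ and $|D_2|$ are at most $N+r^2$, the domain of $H_u$ is contained in those of $H^c$ and $H^l$. The regularized resolvent $R=(H_u-E)^{-1}(1-\Pi)$ obeys

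$$\|R\|+\|DR\|+\|D_2R\|\lesssim1/\eta.\tag{S5}$$

On $\mathcal D_E$, the operators $\Xi$, $D\Xi$, $D_2$ and $K$ have norm $\lesssim1$. This follows from $|q_i|\le N$ and the matrix elements of the ladder operators.

*Constant gradient.* Take $|x_0|\le1$ and $1/\Lambda\le|u|\le\Lambda$. On $\mathcal D_E$ define

$$W=(1-P)D\,\Xi,\qquad Y=1+x_0\Xi+x_0^2RW.$$

Then $\|Y-1\|\lesssim|x_0|/\eta$. Lemma 1 gives $(H_u-E)Y=x_0D+x_0^2(1-\Pi)W$ and $D\Xi=N/2-uK+W$. Substituting these into Eq. (1) yields the identity

$$(H^c-E)Y-ux_0^2YK=-x_0^2\Pi W-x_0^3DRW+x_0^2(Y-1)\Big(\frac N2-uK\Big).\tag{S6}$$

By Eq. (S5), the last two terms have norm $\lesssim|x_0|^3/\eta$.

Let $\Psi_s=e^{-isK}\Psi$, which does not depend on $u$. Apply Duhamel's formula to the approximate solution $e^{-iEt}Y\Psi_s$ with $s=ux_0^2t$. Its defect in the Schrödinger equation is Eq. (S6) acting on $e^{-iEt}\Psi_s$. Removing $Y$ at the initial and final times costs $2\|Y-1\|$. Since $1/|u|\le\Lambda$,

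$$\varepsilon_c\lesssim(1+s_0)\frac{|x_0|}\eta+\int_{-s_0}^{s_0}\|\Pi W\Psi_s\|\,ds.\tag{S7}$$

For nonresonant $u$, choose $\eta$ smaller than the distance from $E$ to the rest of the spectrum. Then $\Pi=P$ and $\Pi W=0$, which proves (a).

For (b), write $W=W_0+uW_1$. Both $W_0$ and $W_1$ are independent of $u$, have norm $\lesssim1$, and map into $\mathcal D_E^\perp$. Minkowski's inequality and Lemma 4 bound the $L^2(du)$ norm of Eq. (S7) by $\lesssim(1+s_0)(|x_0|/\eta+\sqrt\eta)$. Choosing $\eta=|x_0|^{2/3}$ gives Eq. (4). For $|x_0|>1$ the bound is trivial, because $\varepsilon_c\le2$.

*Linear gradient.* The virial theorem gives $Pr^2P=EP$, so $K_2\equiv PD_2P=2ES^Z/N$. Now set $W=(1-P)D_2$ and $Y=1-\beta RW$. Then

$$(H^l-E)Y-\beta YK_2=\beta\,\Pi W-\beta^2D_2RW+\beta^2RWK_2.$$

With $s=\beta t$ and $\Psi_s=e^{-isK_2}\Psi$, Duhamel's formula gives Eq. (S7) for $\varepsilon_l$, with $\beta$ in place of $x_0$. Parts (a) and (b) follow as before. $\square$

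## V. Evaluation of the observables

*Mean distance.* For the Fermi sea,

$$N(N-1)\ell_N=\sum_{n,m<N}\iint|x-y|\big[\phi_n(x)^2\phi_m(y)^2-\phi_n(x)\phi_n(y)\phi_m(x)\phi_m(y)\big]dx\,dy.$$

Weight the summand by $z^nw^m$, sum over all $n,m\ge0$, and use Mehler's formula. Both terms become Gaussian integrals:

- The direct term has total weight $1/[(1-z)(1-w)]$, and $x-y$ has variance $(1-zw)/[(1-z)(1-w)]$.
- The exchange term has total weight $1/(1-zw)$ and the reciprocal variance.

A centered Gaussian of variance $\sigma^2$ has mean modulus $\sigma\sqrt{2/\pi}$. Dividing by $(1-z)(1-w)$ generates the partial sums. Thus $N(N-1)\ell_N$ is the coefficient of $(zw)^{N-1}$ in

$$\sqrt{\frac2\pi}\left[\frac{(1-zw)^{1/2}}{[(1-z)(1-w)]^{5/2}}-\frac{(1-zw)^{-3/2}}{[(1-z)(1-w)]^{1/2}}\right].$$

This is Eq. (7).

At large $N$, the empirical distribution of $x_i/\sqrt{2N}$ converges to the semicircle law $\varrho(x)=\frac2\pi\sqrt{1-x^2}$ [19], with bounded second moment. An integration by parts gives its mean distance:

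$$4\int_{-1}^1x\varrho(x)\int_{-1}^x\varrho(y)\,dy\,dx=\frac{16}{3\pi^2}\int_{-1}^1(1-x^2)^2dx=\frac{256}{45\pi^2}.$$

*Comparison with Ref. [4].* Summing the direct and exchange integrals of that work over the Fermi sea gives

$$N(N-1)\bar\Delta=\int\rho_2(x-x_0,x+x_0)\,dx.$$

So $\bar\Delta$ is the probability density of $y=x_{12}$ at $y=2x_0$. Because $F$ has definite energy, this density is a mixture of squares $\varphi(y)^2$ of odd eigenfunctions of $-\partial_y^2+y^2/4$. Multiplying the eigenvalue equation by $\varphi'$ and integrating over $y>0$ gives $\varphi'(0)^2=\langle|y|\rangle/4$. Hence $\bar\Delta=x_0^2\ell_N+O(x_0^4)$.

As a check in the opposite limit, take $N=2$ and $u\to\infty$. The singlet lies $4\varphi'(0)^2/u=\ell_2/u$ below the triplet. The gradient couples it to the $S^Z=0$ triplet state with matrix element $x_0\ell_2$. The resulting shift is $ux_0^2\ell_2$, in agreement with Eq. (3).

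*Spin segregation.* By Lemma 1, the state at first order in $x_0$ is

$$e^{-iEt}\big[\Psi+x_0\big(1-e^{-i(H_u-E)t}\big)\xi\big],\qquad \Psi=F|X\rangle,\quad\xi=\Xi\Psi.$$

The operator $\Xi$ reverses spatial parity, and all states in $\mathcal D_E$ have the same parity. So $P\xi=0$, and for nonresonant $u$ the oscillating term averages to zero. Using $\langle X|\sigma_i^Z\sigma_j^Z|X\rangle=\delta_{ij}$ and real $F$,

$$\overline{n^\uparrow-n^\downarrow}=-2x_0\sum_i\int\delta(x-x_i)\,F\Big(\partial_i+\frac u2q_i\Big)F\,d^Nx,$$

which is Eq. (9). Its first moment is Eq. (10). That equation also holds at resonances, since $D\Psi=(H_u-E)\xi$ is orthogonal to every eigenvector of energy $E$.

Finally, the same spin average gives $\|\xi\|^2=\sum_i\|(\partial_i+\frac u2q_i)F\|^2$. The cross terms vanish because $F=0$ wherever $q_i$ jumps. With $\sum_i\|\partial_iF\|^2=E$ and $\sum_iq_i^2=N(N^2-1)/3$, this gives Eq. (11).
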